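\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ha}{\mathcal{H}^1}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1.}\enspace}

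\title{A Short Proof of the Jaye--Wang Rectifiability Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jaye and Wang showed that the usual square function estimate forces a
weakly flat finite measure in the plane to be rectifiable, provided its
upper density is positive and finite. We give a short proof based on
Cauchy's theorem, two classical maximal inequalities and weak compactness.
The Lipschitz graph is given by an explicit formula, so there is no
stopping-time construction. The square function estimate is used only for
the constant function.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $\mu$ is a finite Radon measure on $\CC$ with support $E$, balls
are open, and $m_2$ denotes area. A \emph{Lipschitz graph} is a rotated copy
of the graph of a Lipschitz function $\RR\to\RR$. The measure $\mu$ is
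\emph{$1$-rectifiable} if $\mu\ll\Ha$ and $\mu$ vanishes outside a countable
union of Lipschitz graphs.

The following condition is due to David and Semmes. They proved that, among
Ahlfors--David regular measures, it singles out the uniformly rectifiable
ones \cite[Theorem~I.2.41]{DS}.

\begin{definition}[Usual square function estimate]
The \emph{usual square function estimate} (USFE) holds for $\mu$ if, for
some $C<\infty$ and all $f\in L^2(\mu)$,
\begin{equation}\label{eq:usfe}
 \int_{\CC\setminus E}\Big|\int\frac{f(\xi)}{(z-\xi)^2}\,d\mu(\xi)\Big|^2
 \dist(z,E)\,dm_2(z)\le C\|f\|_{L^2(\mu)}^2 .
\end{equation}
\end{definition}

Jaye and Wang \cite{JW} studied this condition for measures that are not
regular. Their result involves the densities and the Jones numbers
\[
 \delta_\mu(x,r):=\frac{\mu(B(x,r))}{r},\qquad
 \delta_\mu^*(x):=\limsup_{r\to0}\delta_\mu(x,r),\qquad
 \beta_E(x,r):=\inf_{L}\sup_{y\in E\cap B(x,3r)}\frac{\dist(y,L)}{r},
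\]
where $L$ runs over all lines. They showed by an example that USFE and the
bounds $0<\delta^*_\mu<\infty$ do not suffice for rectifiability, and they
added the following hypothesis on the support.

\begin{definition}[Weak flatness]
The measure $\mu$ is \emph{weakly flat} if
$\beta_E(x,r)\delta_\mu(x,r)\to0$ as $r\to0$ for $\mu$-almost every $x$.
\end{definition}

Define the Cauchy transform of $\mu$, off $E$, and its energy measure by
\[
 \Ca_\mu(z):=\int\frac{d\mu(\xi)}{z-\xi},\qquad
 \sigma_\mu(S):=\int_{S\setminus E}|\Ca_\mu'(z)|^2\dist(z,E)\,dm_2(z).
\]
Taking $f=1$ in \eqref{eq:usfe} shows that USFE implies
$\sigma_\mu(\CC)<\infty$.

\begin{theorem}\label{thm:main}
Let $\mu$ be a weakly flat finite Radon measure on $\CC$ with
$0<\delta_\mu^*<\infty$ $\mu$-almost everywhere. If $\sigma_\mu$ is locally
finite, and in particular if $\mu$ satisfies USFE, then $\mu$ is
$1$-rectifiable.
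\end{theorem}

Under USFE this is the main theorem of \cite{JW}, their Theorem~1. One point
of terminology needs a comment. The definition of rectifiability printed in
\cite{JW} asks that the uncovered part of $E$ be $\Ha$-null. The argument
given there shows that it is $\mu$-null, as in the standard definition used
here. The theorem has to be read in this way, since the $\Ha$-null version
is false (Appendix~\ref{app}). The second theorem of \cite{JW}, on two-sided
NTA curves, is deduced from the first by a separate argument that we do not
revisit.

As far as we know, the proof in \cite{JW} is the only earlier one. It uses
the scheme of David--Semmes, L\'eger and Tolsa \cite{DS,Le,To08}, which
Mayboroda and Volberg \cite{MV} had applied to a different square function.
A Lipschitz graph is built by a stopping time as in \cite[Chapter~7]{To14}.
The square function of arclength on that graph is bounded from below, using
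a Fourier computation, a $T(1)$ theorem and $L^p$ extrapolation. A series of
comparison estimates then transfers the bound to $\mu$. The proof below
needs none of these steps.

\subsection*{Outline of the proof}
We follow the jump of the Cauchy transform,
\begin{equation}\label{eq:jump}
 J_\mu(z,t):=\int\frac{t\,d\mu(\xi)}{(\xi-z)^2+t^2}
 =\frac i2\big(\Ca_\mu(z+it)-\Ca_\mu(z-it)\big),
 \qquad t>0,\quad z\pm it\notin E.
\end{equation}
It records both density and direction. For arclength on a line through $z$
at angle $\varphi\in(-\pi/2,\pi/2)$ to the real axis, the integral equals
$\pi e^{-i\varphi}$.

Start at a scale where $E$ is nearly horizontal, so that the jump is close
to a number $\theta>0$. Consider the lowest $1$-Lipschitz graph above $E$
and the highest one below $E$. Since the energy is small, $\Ca_\mu$ is
nearly constant above the first and below the second, along most vertical
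lines. So at most points $z$ of the graph midway between them,
$J_\mu(z,t)$ stays close to $\theta$ until $t$ reaches the size of the gap
between the two graphs. A positive gap would produce two points of $E$
joined by a line of slope at least $1$ in absolute value. By weak flatness,
$\mu$ would concentrate near that line, and its jump could not be close to a
positive number. Hence there is no gap, the jump persists at all scales, and
$z$ belongs to $E$.

The ingredients have a long history. The reduction to one scale is standard
and is also the first step in \cite{JW}. Regions formed from cones are the
basic tool in the local Fatou and area theorems of Privalov, Calder\'on and
Stein; see \cite[Chapter~VII]{St}. Lemma~\ref{lem:area} is a weak form of
the area integral estimates of Dahlberg \cite{Da} and Kenig \cite{Ke}. We
claim no novelty for it, but we prove it in full, using the averages with
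respect to $dz$ of Coifman, Jones and Semmes \cite{CJS} (see also
\cite{CGQ}). Jump relations were used to control the normal of a uniformly
rectifiable boundary by Bortz and Hofmann \cite{BH}, among others. Our
contribution is to apply these ideas to the two envelopes of the support,
and to close the gap between them by a blow-up.

\subsection*{Outline of the paper}
Section~\ref{sec:main} derives Theorem~\ref{thm:main} from a Main Lemma at
unit scale. Section~\ref{sec:graph} defines the graph,
Section~\ref{sec:square} shows that the jump is nearly constant along it,
and Section~\ref{sec:blowup} completes the proof. Appendix~\ref{app}
contains the example mentioned above and plays no part in the proof.

\section{Main Lemma}\label{sec:main}

Constants implicit in $\lesssim$ are absolute. We use the weak type $(1,1)$
inequality of Hardy and Littlewood for measures on $\RR$, Doob's $L^2$
maximal inequality, and two textbook facts \cite[Theorems~6.9 and~2.12]{Ma}.
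In both, $S$ is a Borel set.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} Let $0<\lambda<\infty$. If $\delta_\mu^*\le\lambda$ on $S$,
then $\mu(S)\lesssim\lambda\Ha(S)$. If $\delta_\mu^*\ge\lambda$ on $S$, then
$\lambda\Ha(S)\lesssim\mu(S)$.
\item\label{D2} If $\tau$ is a Radon measure with $\tau(S)=0$, then
$\tau(B(x,r))/\mu(B(x,r))\to0$ as $r\to0$ for $\mu$-almost every $x\in S$.
\end{enumerate}

Write $\mu^{z,r}(S):=\mu(z+rS)/r$. The numbers $\delta$, $\beta$ and $J$ of
$\mu^{z,r}$ at $(x,s)$ equal those of $\mu$ at $(z+rx,rs)$, and
$\sigma_{\mu^{z,r}}(S)=\sigma_\mu(z+rS)/r$.

\begin{lemma}[Main Lemma]\label{lem:main}
For every $M\ge1$ there is $\eps\in(0,1/10)$ with the following property.
Let $\mu$ be a finite Radon measure with support $E$, and let $F\subset E$
be a compact set containing $0$. Suppose that
\begin{enumerate}
\item $\delta_\mu(0,1)\ge1/M$, and $\delta_\mu(x,r)\le M$ for all $x\in F$
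and $r>0$;
\item $\beta_E(x,r)\delta_\mu(x,r)\le\eps$ for all $x\in F$ and
$0<r<1/\eps$;
\item $\mu(B(0,1/\eps)\setminus F)\le\eps$ and $\sigma_\mu(B(0,10))\le\eps$.
\end{enumerate}
Then $\Ha(F\cap\Gamma)\ge1/4$ for some Lipschitz graph $\Gamma$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Lemma~\ref{lem:main}]
Applying \ref{D1} to subsets of $\{\delta_\mu^*\le n\}$, $n\ge1$, gives
$\mu\ll\Ha$. Choose a countable union $U$ of Lipschitz graphs with $\mu(U)$
maximal, and suppose that $\mu(E\setminus U)>0$.

As $\mu$ is finite, $\sup_{r>0}\delta_\mu(x,r)<\infty$ wherever
$\delta_\mu^*(x)<\infty$. The functions
$x\mapsto\sup_{r<1/j}\beta_E(x,r)\delta_\mu(x,r)$ are lower semicontinuous
on $E$ and tend to $0$ almost everywhere as $j\to\infty$. By Egorov's
theorem and inner regularity, there are $M\ge1$ and a compact set
$F\subset E\setminus U$ with $\mu(F)>0$ on which
\[
 \delta_\mu^*>1/M,\qquad \sup_{r>0}\delta_\mu(\cdot,r)\le M,\qquad
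 \beta_E(\cdot,r)\delta_\mu(\cdot,r)\to0\ \text{ uniformly as }r\to0 .
\]
The measure $\tau:=\sigma_\mu+\mu|_{\CC\setminus F}$ vanishes on $F$, so
\ref{D2} provides $x_0\in F$ with $\tau(B(x_0,r))=o(r)$. There are
arbitrarily small $r$ with $\delta_\mu(x_0,r)\ge1/M$. If such an $r$ is
small enough, Lemma~\ref{lem:main} applies to $\mu^{x_0,r}$ and $(F-x_0)/r$.
Scaling back, we find a Lipschitz graph $\Gamma$ with $\Ha(F\cap\Gamma)>0$.
Then $\mu(F\cap\Gamma)>0$ by \ref{D1}, contrary to the maximality of
$\mu(U)$.
\end{proof}

\section{The Lipschitz Graph}\label{sec:graph}

Assume in this section that
\begin{equation}\label{eq:strip}
 0\in K:=E\cap\overline{B(0,10)}\qquad\text{and}\qquad
 h:=\max_{w\in K}|\Im w|<\tfrac12 .
\end{equation}
The upper and lower envelopes of $K$ are the $1$-Lipschitz functions
\[
 A^+(x):=\max_{w\in K}\big(\Im w-|\Re w-x|\big),\qquad
 A^-(x):=\min_{w\in K}\big(\Im w+|\Re w-x|\big).
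\]
No point of $K$ lies above the graph of $A^+$ or below the graph of $A^-$.
By \eqref{eq:strip},
\begin{equation}\label{eq:size}
 -|x|\le\pm A^\pm(x)\le h .
\end{equation}
The graph in the Main Lemma will be $\gamma(\RR)$, where
\[
 \gamma(x):=x+i\,\frac{A^+(x)+A^-(x)}2 .
 \qquad\text{We also set}\qquad
 g(x):=\frac{A^+(x)-A^-(x)}2 .
\]
The half-gap $g$ may have either sign.

\begin{proposition}\label{prop:graph}
Let $x\in[0,\frac12]$ and $z=\gamma(x)$. Then $|z|\le1$,
$-\frac12\le g(x)\le h$, and
\begin{enumerate}
\item $|\Im(w-z)|\le|\Re(w-z)|+g(x)$ for every $w\in K$;
\item there are $a^+,a^-\in\RR$ such that both points
$z+a^\pm\pm i\big(g(x)+|a^\pm|\big)$ lie in $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first two bounds follow from \eqref{eq:size}. Since
$A^\pm(x)=\Im z\pm g(x)$, the definitions of $A^\pm(x)$ give (i). The points
in (ii) are those at which the maximum and the minimum are attained.
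\end{proof}

\section{The Square Function Above a Lipschitz Graph}\label{sec:square}

We now show that small energy makes $\Ca_\mu$ nearly constant above any
$1$-Lipschitz graph that lies over $E$. Neither density nor flatness is used
here.

\begin{lemma}\label{lem:area}
Let $A\colon\RR\to\RR$ be $1$-Lipschitz with $0\le A(0)<\frac12$, and
suppose that $\Im w\le A(\Re w)$ for all $w\in E\cap B(0,10)$. Then
\[
 \int_0^1\sup_{0<t\le1}\big|\Ca_\mu(x+iA(x)+it)-\Ca_\mu(i)\big|\,dx
 \lesssim\sigma_\mu(B(0,10))^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $\Ca=\Ca_\mu$, $\zeta(x)=x+iA(x)$ and $\Sigma=\sigma_\mu(B(0,10))$. By
Fatou's lemma it is enough to treat $A+s$ for small $s>0$. So we may assume
that $\Ca$ is holomorphic near the closed region
$\{\zeta(x)+it:0\le x,t\le1\}$, which lies in $B(0,3)$. The letters $I$ and
$Q$ denote closed dyadic subintervals of $[0,1]$.

\step{Step 1: Oscillation on Whitney boxes}
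Put
\[
 W_I:=\{\zeta(x)+it: x\in I,\ |I|/2\le t\le|I|\},\qquad
 \omega_I:=\diam\Ca(W_I),
\]
and let $W_I^*$ be the $|I|/6$-neighbourhood of $W_I$. The height
$\Im w-A(\Re w)$ is a $\sqrt2$-Lipschitz function of $w$. Hence
$\dist(W_I,E)\ge|I|/3$, and the height is comparable to $|I|$ on $W_I^*$, so
the sets $W_I^*$ have bounded overlap. The mean value inequality gives
$|\Ca'|^2\lesssim|I|^{-3}\sigma_\mu(W_I^*)$ on $W_I$. Any two points of
$W_I$ are joined in $W_I$ by a path of length at most $2|I|$. Therefore
\[
 \sum_I\omega_I^2|I|\lesssim\sum_I\sigma_\mu(W_I^*)\lesssim\Sigma .
\]
Let $e_I:=\sum_Q\omega_Q|Q|/|I|$, the sum being over those $Q\subseteq I$
that contain an endpoint of $I$. There are at most two such $Q$ of each
length, so Cauchy--Schwarz gives
$e_I^2\lesssim\sum_{Q\subseteq I}\omega_Q^2(|Q|/|I|)^{3/2}$. Thus
\begin{equation}\label{eq:e}
 \sum_Ie_I^2|I|\lesssim
 \sum_Q\omega_Q^2|Q|\sum_{I\supseteq Q}\Big(\frac{|Q|}{|I|}\Big)^{1/2}
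 \lesssim\Sigma .
\end{equation}

\step{Step 2: Averages along the graph}
For $I=[p,q]$ define
$c_I:=(\zeta(q)-\zeta(p))^{-1}\int_{\zeta(I)}\Ca(z)\,dz$. We claim that
\begin{equation}\label{eq:avg}
 |c_I-\Ca(w)|\le4e_I\qquad\text{for all }w\in W_I .
\end{equation}
By Cauchy's theorem, the integral of $\Ca-\Ca(w)$ over $\zeta(I)$ equals its
integral over the other three sides of the box
$\{\zeta(x)+it:x\in I,\ 0\le t\le|I|\}$. The top side contributes at most
$\sqrt2\,\omega_I|I|\le\sqrt2\,e_I|I|$. On the left side,
\[
 |\Ca(\zeta(p)+it)-\Ca(w)|\le\sum_{p\in Q\subseteq I,\ |Q|\ge t}\omega_Q ,
\]
because the boxes $W_Q$ in this sum form a chain from $w$ to $\zeta(p)+it$.
Integrating in $t$, we see that the left side contributes at most $e_I|I|$.
The same holds for the right side. Since $|\zeta(q)-\zeta(p)|\ge|I|$, this
proves \eqref{eq:avg}.

\step{Step 3: A martingale}
Let $\EE_n$ denote averaging over the dyadic intervals of length $2^{-n}$.
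Let $u_n$ be the function equal to $c_I$ on each such interval $I$, and put
$d_n:=u_{n+1}-u_n$. The boxes of an interval and of its child intersect, so
\eqref{eq:avg} and \eqref{eq:e} give
\[
 \sum_n\|d_n\|_2^2\lesssim\Sigma ,
\]
where norms are taken on $[0,1]$. The martingale $b_n:=\EE_n\zeta'$
satisfies $1\le|b_n|\le\sqrt2$ and $\sum_n\|b_{n+1}-b_n\|_2^2\le2$. The
product $u_nb_n=\EE_n[(\Ca\circ\zeta)\zeta']$ is also a martingale, so
$\EE_n[d_nb_{n+1}]=0$. Now write
\[
 d_n=\frac{d_nb_{n+1}}{b_n}-\frac{d_n(b_{n+1}-b_n)}{b_n}.
\]
The first terms on the right are martingale differences bounded by
$\sqrt2|d_n|$. We apply Doob's inequality and orthogonality to them, and
Cauchy--Schwarz to the second terms:
\begin{equation}\label{eq:doob}
 \Big\|\sup_n|u_n-u_0|\Big\|_1
 \lesssim\Big(\sum_n\|d_n\|_2^2\Big)^{1/2}
 +\sum_n\|d_n\|_2\|b_{n+1}-b_n\|_2\lesssim\Sigma^{1/2}.
\end{equation}

Finally, $i\in W_{[0,1]}$, and each point $\zeta(x)+it$ with $0<t\le1$ lies
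in $W_I$ for some $I\ni x$. By \eqref{eq:avg}, the supremum in the lemma is
at most
\[
 \sup_n|u_n(x)-u_0(x)|+8\Big(\sum_{I\ni x}e_I^2\Big)^{1/2}
\]
for almost every $x$. Integrate, and use \eqref{eq:doob} and \eqref{eq:e}.
\end{proof}

\begin{corollary}\label{cor:jump}
Assume \eqref{eq:strip}. For $x\in[0,\frac12]$ let
\[
 N(x):=\sup\big\{|J_\mu(\gamma(x),t)-J_\mu(0,1)|:
 \max(g(x),0)<t\le\tfrac12\big\}.
\]
Then $\int_0^{1/2}N(x)\,dx\lesssim\sigma_\mu(B(0,10))^{1/2}$.
\end{corollary}

\begin{proof}
For these $t$ we have $\gamma(x)\pm it=x+iA^\pm(x)\pm is$, where
$s=t-g(x)\in(0,1]$. By \eqref{eq:size}, Lemma~\ref{lem:area} applies to
$\mu$ with $A=A^+$, and to the reflection of $\mu$ in the real axis with
$A=-A^-$. Add the two estimates and use \eqref{eq:jump}.
\end{proof}

\section{Blow-up and the Proof of the Main Lemma}\label{sec:blowup}

The following compactness lemma will be used twice. Weak convergence is
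tested on $C_c(\CC)$. For a limit measure $\nu$, which may be infinite,
$J_\nu$ is defined by the integral in \eqref{eq:jump}.

\begin{lemma}\label{lem:limit}
Let $\mu_k$ be finite Radon measures with supports $E_k$, let
$F_k\subset E_k$ be non-empty compact sets, and let $M'<\infty$. Suppose
that for every $R>0$,
\[
 \sup_k\delta_{\mu_k}(0,R)\le M',\qquad
 \mu_k(B(0,R)\setminus F_k)\to0,\qquad
 \sup_{x\in F_k}\beta_{E_k}(x,R)\delta_{\mu_k}(x,R)\to0 .
\]
Then, along a subsequence, $\mu_k$ converges weakly to a measure $\nu$ with
$\nu(B(0,R))\le M'R$ for all $R$, and the following hold.
\begin{enumerate}
\item If $it$ and $-it$ stay at distance bounded below from $E_k$ for large
$k$, then $J_{\mu_k}(0,t)\to J_\nu(0,t)$.
\item If $\nu\ne0$, there is a line $L\supset\supp\nu$ such that
$\sup_{w\in E_k\cap B(0,R)}\dist(w,L)\to0$ for all large $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The growth bound gives a weakly convergent subsequence and passes to the
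limit. Summing over dyadic annuli, it also gives
$\int_{|\xi|\ge R}|\xi|^{-2}\,d\mu_k\lesssim M'/R$, and likewise for $\nu$.
The kernel $t/(\xi^2+t^2)$ is continuous away from $\pm it$ and is
$O(|\xi|^{-2})$ at infinity, so (i) follows.

Suppose that $\nu\ne0$. By the Arzel\`a--Ascoli theorem we may assume that
$\dist(\cdot,E_k)$ converges locally uniformly. The zero set $E_\infty$ of
the limit contains $\supp\nu$, and for (ii) it suffices to show that any
three points of $E_\infty$ are collinear. Choose a ball $B(0,R)$ of positive
$\nu$-measure containing them. Then $\liminf_k\mu_k(B(0,R))>0$. So for large
$k$ there is a point $x_k\in F_k\cap B(0,R)$, and $\delta_{\mu_k}(x_k,2R)$
is bounded below. Hence $\beta_{E_k}(x_k,2R)\to0$, so $E_k\cap B(0,R)$ lies
in a strip whose width tends to $0$. The three points are limits of points
of these sets, and are therefore collinear.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
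Suppose that the lemma fails for some $M$. Then there are $\mu_k$, $E_k$,
$F_k$ satisfying its hypotheses with $\eps=\eps_k\to0$, such that
\begin{equation}\label{eq:fail}
 \Ha(F_k\cap\Gamma)<\tfrac14\qquad\text{for every Lipschitz graph }\Gamma .
\end{equation}
We pass to subsequences freely and take $k$ large.

\step{Step 1: The unit scale}
Lemma~\ref{lem:limit} applies to $(\mu_k,F_k)$. The limit $\nu_0$ is not
zero, because $\mu_k(B(0,1))\ge1/M$. The line in part (ii) contains $0$,
because $0\in E_k$. Our assumptions are invariant under rotations, so we may
take this line to be $\RR$. Then \eqref{eq:strip} holds for $\mu_k$ with
$h=h_k\to0$, and
\begin{equation}\label{eq:theta}
 J_{\mu_k}(0,1)\to\theta:=\int_\RR\frac{d\nu_0(\xi)}{\xi^2+1}\in(0,\infty).
\end{equation}
Let $\gamma_k$, $g_k$, $N_k$ be the functions of
Sections~\ref{sec:graph} and~\ref{sec:square} for $\mu_k$.

\step{Step 2: A good point outside $F_k$}
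Put $\eta_k:=\eps_k^{1/4}$. We claim that there is $x_k\in[0,\frac12]$ such
that $z_k:=\gamma_k(x_k)$ satisfies
\begin{equation}\label{eq:good}
 z_k\notin F_k,\qquad N_k(x_k)\le\eta_k,\qquad
 \mu_k(B(z_k,r)\setminus F_k)\le\eta_kr\quad\text{for }0<r\le1 .
\end{equation}
By \eqref{eq:fail}, the first condition excludes a set of $x$ of length less
than $\frac14$. By Corollary~\ref{cor:jump}, the second excludes length
$\lesssim\eps_k^{1/2}/\eta_k=\eta_k$. For the third, project
$\mu_k|_{B(0,10)\setminus F_k}$ orthogonally onto $\RR$. The image has mass
at most $\eps_k$, so by the Hardy--Littlewood inequality the third condition
excludes length $\lesssim\eps_k/\eta_k=\eta_k^3$. The total is less than
$\frac12$, which proves the claim.

We also have
\begin{equation}\label{eq:growth}
 \mu_k(B(z_k,r))\le3Mr\qquad\text{for all }r>0 .
\end{equation}
For $r\le1$ this follows from \eqref{eq:good}, since hypothesis (i) gives
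$\mu_k(F_k\cap B)\le2Mr$ for every ball $B$ of radius $r$. For $r>1$ it
follows from $B(z_k,r)\subset B(0,2r)$.

\step{Step 3: Blow-up at the good point}
Let $a_k^\pm$ be given by Proposition~\ref{prop:graph}(ii) at $x_k$. We may
assume that the same one of the following cases occurs for all $k$, and we
define a scale $r_k>0$ accordingly:
\begin{align*}
 &\text{Case 1: }\ g_k(x_k)\le0, && r_k:=\eta_k\dist(z_k,F_k);\\
 &\text{Case 2: }\ g_k(x_k)>0,   && r_k:=2g_k(x_k)+|a_k^+|+|a_k^-|.
\end{align*}
In Case~1, $r_k\le\eta_k$. In Case~2, $r_k$ is the difference of the
imaginary parts of the two points in Proposition~\ref{prop:graph}(ii), so
$r_k\le2h_k$. In both cases $r_k\to0$ and $g_k(x_k)\le r_k/2$.

Let $\tilde\mu_k:=\mu_k^{z_k,r_k}$, $\tilde E_k:=(E_k-z_k)/r_k$ and
$\tilde F_k:=(F_k-z_k)/r_k$. By \eqref{eq:growth}, \eqref{eq:good} and
hypothesis (ii), Lemma~\ref{lem:limit} applies to
$(\tilde\mu_k,\tilde F_k)$. Call the limit $\nu$. Its growth bound gives
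$\nu(\{0\})=0$. By Proposition~\ref{prop:graph}(i), the sets
$\tilde E_k\cap B(0,1/r_k)$, and hence also $\supp\nu$, lie in the closed
set
\[
 X:=\{w:|\Im w|\le|\Re w|+\tfrac12\}.
\]
Fix $t\ge1$. Then $\pm it\notin X$, and
$\max(g_k(x_k),0)<tr_k\le\frac12$ for large $k$. So
Lemma~\ref{lem:limit}(i), the bound $N_k(x_k)\le\eta_k$ and \eqref{eq:theta}
yield
\begin{equation}\label{eq:const}
 \int\frac{t\,d\nu(\xi)}{\xi^2+t^2}
 =\lim_{k\to\infty}J_{\mu_k}(z_k,tr_k)=\theta
 \qquad\text{for every }t\ge1 .
\end{equation}
In particular $\nu\ne0$. Moreover $\supp\nu$ is unbounded, since otherwise
the left side would tend to $0$ as $t\to\infty$.

\step{Step 4: The contradiction}
In Case~1, $\tilde F_k$ misses $B(0,1/\eta_k)$. Together with
\eqref{eq:good}, this gives $\tilde\mu_k(B(0,R))\to0$ for every $R$. Hence
$\nu=0$, a contradiction.

In Case~2, let $L\supset\supp\nu$ be the line from
Lemma~\ref{lem:limit}(ii). We may assume that $a_k^\pm/r_k\to a^\pm$ and
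$g_k(x_k)/r_k\to g_\infty\ge0$, so that $2g_\infty+|a^+|+|a^-|=1$. The
points
\[
 w^\pm:=a^\pm\pm i(g_\infty+|a^\pm|)
\]
are limits of points of $\tilde E_k$, so they lie on $L$. Thus $L$ has
direction $w^+-w^-=(a^+-a^-)+i$. Since $L\cap X$ contains the unbounded set
$\supp\nu$, the slope of $L$ is at most $1$ in absolute value. This means
that
\[
 1\le|a^+-a^-|\le|a^+|+|a^-|=1-2g_\infty .
\]
Hence $g_\infty=0$ and $a^+a^-\le0$. If $a^+\ge0\ge a^-$, then
$w^\pm=a^\pm(1+i)$; otherwise $w^\pm=a^\pm(1-i)$. So $L$ is one of the two
diagonals through $0$. Either $\xi^2=i|\xi|^2$ on all of $L$, or
$\xi^2=-i|\xi|^2$ on all of $L$. Because $\theta$ is real, the imaginary
part of \eqref{eq:const} at $t=1$ gives
\[
 \int\frac{|\xi|^2}{1+|\xi|^4}\,d\nu(\xi)=0 .
\]
This is impossible, since $\nu\ne0$ and $\nu(\{0\})=0$.
\end{proof}

\appendix
\section{The Support Need Not Be Rectifiable}\label{app}

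We show that, even under USFE, the hypotheses of Theorem~\ref{thm:main} do
not allow one to cover $E$ by countably many Lipschitz curves up to an
$\Ha$-null set. Let $P$ be the middle-thirds Cantor set, let
$y_1,y_2,\dots$ be the midpoints of its gaps, and put
\[
 L_j:=\RR+iy_j,\qquad \mu:=\sum_{j\ge1}2^{-j}e^{-|\Re z|}\,\Ha|_{L_j}.
\]
The support $E$ of this finite measure contains $\RR+iP$, so its Hausdorff
dimension exceeds $1$, and no such covering exists.

On the other hand, each $L_j$ is at positive distance from
$E\setminus L_j$. Hence $\mu$ is weakly flat and $0<\delta_\mu^*<\infty$
almost everywhere. By Plancherel's theorem,
\[
 \int_{\CC\setminus\RR}\Big|\int_\RR\frac{v(s)\,ds}{(z-s)^2}\Big|^2
 |\Im z|\,dm_2(z)\lesssim\|v\|_{L^2(\RR)}^2 .
\]
Apply this on $L_j$ with $v_j(s)=2^{-j}e^{-|s|}f(s+iy_j)$, and note that
$\dist(z,E)\le\dist(z,L_j)$. By Minkowski's inequality, the square root of
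the left side of \eqref{eq:usfe} is
$\lesssim\sum_j\|v_j\|_2\le\sum_j2^{-j/2}\|f\|_{L^2(\mu)}$. So $\mu$
satisfies USFE.

\end{document}
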